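\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb E}

\title{Grid points with distinct slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $n\times n$ grid contains $cn^{2/3}$ points such that no two
of the segments joining them are parallel or of equal length. This removes the
logarithmic loss from the bounds of Zhang (1993) and Clemen (2024) in the
distinct slopes problem of Erd\H os, Graham, Ruzsa and Taylor. For a random
sample of between $n^{2/3+\epsilon}$ and $n^{1-\epsilon}$ grid points we solve
the problem up to constants: the answer has order exactly $n^{2/3}$.
\end{abstract}

\section{Introduction}
Let $V=\{1,\ldots,n\}^2$. By a \emph{segment} of a set $A\subseteq V$ we mean a
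segment joining two of its points. In 1970 Erd\H os and Guy \cite{EG} asked how
large $A$ can be if its segments have distinct lengths. They constructed such
sets of size $n^{2/3-o(1)}$, and Lefmann and Thiele \cite{LT} improved this to
$cn^{2/3}$.

In 1992 Erd\H os, Graham, Ruzsa and Taylor \cite{EGRT} studied the same question
for slopes. Let $g(n)$ be the largest size of a set $A\subseteq V$ with
\emph{distinct slopes}, meaning that no two of its segments are parallel
(collinear segments count as parallel). They proved that
\begin{equation}\label{egrt}
n^{1/2}\ll g(n)\ll n^{4/5}.
\end{equation}
Zhang \cite{Zhang} raised the lower bound to $n^{2/3}$ divided by a power of
$\log n$. The best bound known to us is due to Clemen \cite{Clemen}:
$$g(n)\gg n^{2/3}\Bigl(\frac{\log\log n}{\log n}\Bigr)^{1/3}.$$
Thus the analogue for slopes of the Lefmann--Thiele theorem has remained open.
We prove it here, in a form that contains their theorem as well.

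\begin{Thm}\label{main}
There is an absolute constant $c>0$ such that, for every $n$, the grid $V$
contains a set of at least $cn^{2/3}$ points no two of whose segments are
parallel or of equal length. In particular, $g(n)\ge cn^{2/3}$.
\end{Thm}

Such a set can already be found in a sparse random sample of the grid, and there
the bound is best possible.

\begin{Thm}\label{random}
Let $0<\epsilon\le 1/6$. There are constants $c_\epsilon,C_\epsilon>0$ with the
following property. Choose $m$ points of $V$ independently and uniformly at
random, where $n^{2/3+\epsilon}\le m\le n^{1-\epsilon}$. Then, with probability
tending to $1$ as $n\to\infty$, the largest subset of the sample with distinct
slopes has between $c_\epsilon n^{2/3}$ and $C_\epsilon n^{2/3}$ points.
\end{Thm}

We do not determine the order of $g(n)$ itself: the upper bound in (\ref{egrt})
is not improved.

\subsection{On the hypergraph approach}
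Sets with distinct slopes are the independent sets of the hypergraph whose edges
are formed by the endpoints of two parallel segments. Its degrees have order
$\Delta=n^4\log n$, and random selection followed by deletion produces about
$n^{2/3}(\log n)^{-1/3}$ points. The theorem of Ajtai, Koml\'os, Pintz, Spencer
and Szemer\'edi \cite{AKPSS} and its extensions \cite{DLR,CM} gain a factor
$(\log\Delta)^{1/3}$ when codegrees are small. In the version of Cooper and
Mubayi \cite{CM}, the number of edges through a pair has to be smaller than
$\Delta^{2/3}$ by a power of $\Delta$.

Lengths cause no such difficulty, since only $n^{o(1)}$ difference vectors have
a given length. For slopes the condition fails. A segment parallel to a
primitive vector of size $h$ lies in about $n^3/h$ edges. One can afford to
discard the segments with $h$ up to about $n^{1/3}$, but codegrees within a power
of $\log n$ of $\Delta^{2/3}$ then remain.

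Instead of discarding segments of large multiplicity, we penalize them in a
partition function, and estimate how much this function grows when one random
point is added. Adding one point at a time is the cavity method of statistical
physics. The idea of resampling a random independent set near a vertex is due to
Shearer \cite{Shearer} and Alon \cite{Alon}. Kostochka, Mubayi and Verstra\"ete
\cite{KMV} applied it to random subsets of a hypergraph, and theirs is the
argument closest to ours. The upper bound in Theorem \ref{random} uses the
algorithm of Kleitman and Winston \cite{KW}, in the way that Kohayakawa, Lee,
R\"odl and Samotij \cite{KLRS} did for Sidon sets. A similar logarithmic loss,
for subsets of the grid without isosceles triangles, was recently removed by
Korsky \cite{Korsky}.

Throughout, $n$ is sufficiently large. Implied constants are absolute unless a
subscript indicates otherwise.

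\section{Multiplicities of slopes and lengths}
Let $D=\{u\in\mathbb Z^2:0<\|u\|_\infty<n\}$. Write $\gcd(u)$ for the greatest
common divisor of the coordinates of $u$. The \emph{height} of $u$, and of its
direction, is $h(u)=\|u\|_\infty/\gcd(u)$. There are at most $4h$ directions of
height $h$, and each contains at most $2n/h$ vectors of $D$.

Two vectors of $D$ are \emph{related} if they are parallel or have the same
length. The \emph{multiplicity} $w(u)$ is the number of vectors of $D$ related
to $u$, and we put $w(0)=0$. If $r(k)$ is the number of representations of $k$
as a sum of two squares, then
$$w(u)\le \frac{2n}{h(u)}+r(|u|^2).$$
We have $r(k)\le4\tau(k)$, where the divisor function satisfies
$\tau(k)=k^{o(1)}$. It follows that $w(u)\le3n$, and that
\begin{equation}\label{heavy}
w(u)\le\frac{4n}{h(u)}\qquad\text{whenever }w(u)\ge n^{1/2}.
\end{equation}

\begin{Prop}\label{mean}
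We have $\sum_{u\in D}w(u)\ll n^2\log n$.
\end{Prop}

\begin{proof}
The sum is at most $\sum_{h<n}4h(2n/h)^2+\sum_{k\le2n^2}r(k)^2$. Now use the
classical estimate $\sum_{k\le x}r(k)^2\ll x\log x$, see
\cite{Ramanujan,Wilson}.
\end{proof}

The next result says that a point is rarely joined to two given points by
segments of large multiplicity, unless the three points are collinear.

\begin{Prop}\label{triangle}
Let $x,y\in V$ be distinct. Let $Z$ be the set of points $z\in V$ that lie off
the line $xy$ and satisfy $w(z-y)\ge n^{3/5}$. Then
$$\sum_{z\in Z}w(z-x)\ll n^{19/10}\log n.$$
\end{Prop}

\begin{proof}
Proposition \ref{mean} gives $|Z|\ll n^{7/5}\log n$. Hence the terms with
$w(z-x)<n^{1/2}$ contribute $O(n^{19/10}\log n)$.

For any other term let $\beta$ be a primitive vector parallel to $z-x$, of
height $h$, and write $z-y=d\beta'$ with $d\ge1$ and $\beta'$ primitive. By
(\ref{heavy}),
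$$w(z-x)\le 4n/h,\qquad h\le4n^{1/2},\qquad \|\beta'\|_\infty\le4n^{2/5}.$$
Moreover
$$d\det(\beta',\beta)=\det(z-y,\beta)=\det(x-y,\beta),$$
and this integer is non-zero because $z$ is off the line $xy$. Given $\beta$,
the divisor bound therefore leaves $O(n^{1/10})$ choices for $d$. Given $\beta$
and $d$, the vector $\beta'$ lies on a fixed line parallel to $\beta$, which
leaves at most $1+8n^{2/5}/h$ choices for it. These terms thus contribute
$$\ll n^{1/10}\sum_{h\le4n^{1/2}}h\cdot\frac nh\Bigl(1+\frac{n^{2/5}}h\Bigr)
\ll n^{8/5}.\qedhere$$
\end{proof}

\section{On adding a random point to a random set}
Fix $0<\delta\le1/1000$ and put
$$K=n^{2/3},\qquad M=\lfloor n^{2/3+\delta}\rfloor.$$
Let $X_0,X_1,X_2,\ldots$ be independent uniform points of $V$. For a pair
$e=\{a,b\}$ of indices write $w(e)=w(ab)=w(X_a-X_b)$. Two different pairs
$e=\{a,b\}$ and $f=\{a',b'\}$ \emph{clash} if $X_a-X_b$ and $X_{a'}-X_{b'}$ are
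non-zero and related. The \emph{support} of the clash is $e\cup f$, which has
three or four elements. We shall use three simple facts.

\begin{itemize}
\item[(A)] Let $x\in f\setminus e$. Given all the points except $X_x$, the
probability that $e$ and $f$ clash is at most $w(e)/n^2$.
\item[(B)] Let $x\in e$. Given all the points except $X_x$, the expectation of
$w(e)$ is $O(\log n)$. Hence $\E\,w(e)w(e')\ll\log^2n$ if $e\ne e'$, and
$\E\,w(e)^2\ll n\log n$.
\item[(C)] Suppose that all but one of the points indexed by $e\cup f$ are given
and distinct. Then the probability that $e$ and $f$ clash is $O(1/n)$.
\end{itemize}

Fact (A) follows from the definition of $w$, and (B) from Proposition \ref{mean}
and $w\le3n$. In (C) the remaining point is confined to a line and a circle or,
if its index lies in $e\cap f$, to two lines. A line or circle contains at most
$2n$ points of $V$.

Fix $0\le j<M$ and write $[j]=\{1,\ldots,j\}$. A three-element set
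$T\subseteq[j]$ is a \emph{threat} if for some $a\in T$ the pairs $\{0,a\}$ and
$T\setminus\{a\}$ clash. The least such $a$ is the \emph{centre} of $T$. Let $U$
be the set of centres of all threats.

\begin{Prop}\label{good}
With probability $1-o(1)$, uniformly in $j<M$, the following hold.
\begin{itemize}
\item[\rm(i)] The points $X_0,\ldots,X_j$ are distinct, no clash has support
$\{0,a,b\}$ with $a,b\in[j]$, and $w(0a)\le n^{7/10}$ for all $a\in[j]$.
\item[\rm(ii)] $|U|\le n^{4\delta}$.
\item[\rm(iii)] Threats with different centres are disjoint.
\item[\rm(iv)] $w(aa')<n^{3/5}$ for all distinct $a,a'\in U$.
\item[\rm(v)] No clash supported in $[j]$ has two elements of $U$ in its support.
\end{itemize}
\end{Prop}

\begin{proof}
(i) By (A), (B) and Markov's inequality, the probability of failure is
$\ll M^2n^{-2}\log n+Mn^{-7/10}\log n=o(1)$.

(ii) By (A) and (B), the expected number of threats is
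$\ll M^3n^{-2}\log n\le n^{3\delta}\log n$. Apply Markov's inequality.

For the other parts we take union bounds over the choices of indices for two
threats $T=\{a,b,c\}$ and $T'=\{a',b',c'\}$ with centres $a\ne a'$. Let
$\mathcal T$ be the event that $\{0,a\}$ and $\{b,c\}$ clash, and define
$\mathcal T'$ likewise.

(iii) Suppose that $T$ and $T'$ meet. They are different sets, so we can pick
$x\in T\setminus T'$ and $x'\in T'\setminus T$. Given all the points except
$X_x$ and $X_{x'}$, the events $\mathcal T$ and $\mathcal T'$ are independent.
By (A),
\begin{equation}\label{two}
\mathbb P(\mathcal T\cap\mathcal T')\le n^{-4}\,\E\,w(e)w(e'),
\end{equation}
where $e$ is the one of $\{0,a\},\{b,c\}$ that omits $x$, and $e'$ is defined
similarly. If $|T\cup T'|=5$, we can choose $x\ne a$ and $x'\ne a'$, so that
$e=\{0,a\}\ne\{0,a'\}=e'$. Otherwise $|T\cup T'|=4$. By (B), part (iii) fails
with probability
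$$\ll M^5n^{-4}\log^2n+M^4n^{-3}\log n=o(1).$$

From now on $T$ and $T'$ are disjoint. There are at most $M^6\le n^{4+6\delta}$
choices of their indices. Inequality (\ref{two}) with $x=c$ and $x'=c'$ gives
\begin{equation}\label{disjoint}
\mathbb P(\mathcal T\cap\mathcal T')\ll n^{-4}\log^2n.
\end{equation}

(iv) By (i) we need only count outcomes in which $X_0,X_a,X_{a'}$ are not
collinear. Given these three points, $\mathcal T\cap\mathcal T'$ has probability
at most $n^{-4}w(0a)w(0a')$. Sum over the positions of $X_{a'}$ with
$w(aa')\ge n^{3/5}$ by Proposition \ref{triangle}, and then over $X_a$ by (B).
The union bound comes to $O(n^{6\delta-1/10}\log^2n)=o(1)$.

(v) We need only count outcomes satisfying (i), (iii) and (iv). Let
$Q\subseteq[j]$ be the support of a clash, with $a,a'\in Q$. There are four
cases.

\emph{Two elements $x,y$ of $Q$ lie outside $T\cup T'$.} Condition on all the
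points except $X_x$ and $X_y$. The pairs $\{a,a'\}$ and $\{x,y\}$ clash with
probability at most $n^{-7/5}$, by (A) and the bound $w(aa')<n^{3/5}$. The pairs
$\{a,x\}$ and $\{a',y\}$ clash with probability $O(n^{-2}\log n)$, and the same
holds with $x$ and $y$ interchanged. By (\ref{disjoint}) this case contributes
$$\ll n^{6\delta}\log^2n\cdot M^2n^{-7/5}\le n^{8\delta-1/15}\log^2n.$$

\emph{Exactly one element of $Q$ lies outside $T\cup T'$.} By (C) and
(\ref{disjoint}) this case contributes
$\ll n^{6\delta}\log^2n\cdot M/n\le n^{7\delta-1/3}\log^2n$.

In the other two cases $Q\subseteq T\cup T'$. As $|Q|\ge3$, we may assume by
symmetry that $b\in Q$.

\emph{The set $Q$ contains $b$ but not $c$.} Reveal $X_b$ and then $X_c$ after
all the other points. The clash on $Q$ has conditional probability $O(1/n)$ by
(C), and then $\mathcal T$ has conditional probability at most $w(0a)/n^2$.
Applying (A) also to $\mathcal T'$, we find that the three clashes occur
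together with probability $\ll n^{-5}\,\E\,w(0a)w(0a')$. This case contributes
$O(n^{6\delta-1}\log^2n)$.

\emph{We have $Q=\{a,a',b,c\}$.} Reveal $X_0,X_a,X_b,X_c$ first. The event
$\mathcal T$ has probability $O(n^{-2}\log n)$. Next reveal $X_{a'}$. The clash
on $Q$ has conditional probability $O(1/n)$ by (C). Finally $\mathcal T'$ has
conditional probability at most $n^{-13/10}$, by (A) and the bound
$w(0a')\le n^{7/10}$. This case contributes $O(n^{6\delta-3/10}\log n)$.

All four contributions are $o(1)$.
\end{proof}

\subsection{On estimating the partition function}
A finite set $I$ of indices is \emph{admissible} if the points $X_i$, $i\in I$,
are distinct and no clash is supported in $I$. These points then form a set of
the kind required in Theorem \ref{main}. Put $W(I)=\sum_{e\subseteq I}w(e)$, the
sum being over pairs. For a finite set $P$ of indices define
$$\Xi(P)=\sum_{I\subseteq P\text{ admissible}}\exp(-W(I)/K).$$
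The empty set is admissible, so $\Xi(P)\ge1$. Let $\mu$ be the probability
measure on admissible subsets of $[j]$ given by
$\mu(I)=\exp(-W(I)/K)/\Xi([j])$. It depends on $X_1,\ldots,X_j$ but not on
$X_0$. For $I\subseteq[j]$ let $t(I)$ be the number of threats contained in $I$,
and let $L(I)=\sum_{a\in I}w(0a)$.

\begin{Prop}\label{cavity}
If $X_0,\ldots,X_j$ satisfy {\rm(i)--(v)}, then
$$\frac{\Xi([j]\cup\{0\})}{\Xi([j])}\ge
1+\frac12\exp\Bigl(-\E_\mu\bigl[4t(I)+2L(I)/K\bigr]\Bigr).$$
\end{Prop}

\begin{proof}
Let $I\subseteq[j]$ be admissible. By (i), the set $I\cup\{0\}$ is admissible if
and only if $t(I)=0$. The ratio in question therefore equals
\begin{equation}\label{ratio}
1+\E_\mu\bigl[1_{t(I)=0}\exp(-L(I)/K)\bigr].
\end{equation}
Condition on $J=I\setminus U$ and write $Y=I\cap U$. For $u\in U$ put
$\lambda_u=\exp(-\sum_{b\in J}w(ub)/K)$ if $J\cup\{u\}$ is admissible, and
$\lambda_u=0$ otherwise. By (i) and (v), the set $J\cup Y$ is admissible exactly
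when $J\cup\{u\}$ is admissible for every $u\in Y$. So the conditional
probability of $Y$ is proportional to
$$\exp(-W(Y)/K)\prod_{u\in Y}\lambda_u.$$
By (ii) and (iv) we have $W(Y)/K\le n^{8\delta-1/15}$, so the first factor lies
in $[1/2,1]$. Let $\nu$ be the measure under which each $u\in U$ belongs to $Y$
independently, with probability $\pi_u=\lambda_u/(1+\lambda_u)\le1/2$. Then
\begin{equation}\label{compare}
\tfrac12\nu(Y)\le\mu(Y\mid J)\le2\nu(Y)\qquad\text{for all }Y\subseteq U.
\end{equation}

By (iii), a threat meets $U$ only in its centre. Let $U_J$ be the set of centres
of those threats whose other two elements lie in $J$. Then
$t(I)\ge|Y\cap U_J|$, and $t(I)=0$ if and only if $Y\cap U_J=\emptyset$. We use
$1-\pi_u\ge\exp(-2\pi_u)$ for $u\in U_J$, and Jensen's inequality for each
$u\in U\setminus U_J$. By independence,
$$\E_\nu\bigl[1_{Y\cap U_J=\emptyset}\exp(-L(J\cup Y)/K)\bigr]
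\ge\exp\Bigl(-\E_\nu\bigl[2|Y\cap U_J|+L(J\cup Y)/K\bigr]\Bigr).$$
Applying (\ref{compare}) to both sides gives
$$\E_\mu\bigl[1_{t(I)=0}\exp(-L(I)/K)\bigm|J\bigr]
\ge\frac12\exp\Bigl(-\E_\mu\bigl[4t(I)+2L(I)/K\bigm|J\bigr]\Bigr).$$
Average over $J$, use Jensen's inequality again, and insert the result in
(\ref{ratio}).
\end{proof}

\section{The pigeonhole bound revisited}
Among $s$ points of $V$, many pairs are congruent modulo each $d\le\sqrt s/2$,
and such pairs have directions of height at most $n/d$. Taking $d$ of order
$\sqrt s$ leads to the exponent $4/5$ in (\ref{egrt}). For Theorem \ref{random}
we use a long range of moduli, which gains a factor $\log n$.

Fix $0<\epsilon\le1/6$ and put
$$s=\lceil n^{2/3}\rceil,\qquad R=\lceil n^{5/3+\epsilon/2}\rceil.$$
For a set $S\subseteq V$ of $s$ points with distinct slopes, let $\Gamma_S$ be
the graph on $V$ in which two points are adjacent if the segment joining them is
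parallel to a segment of $S$.

\begin{Prop}\label{dense}
There is $\kappa=\kappa(\epsilon)>0$ such that every $Y\subseteq V$ with
$|Y|\ge R$ spans at least $\kappa|Y|^2n^{-2/3}\log n$ edges of $\Gamma_S$.
\end{Prop}

\begin{proof}
The grid is covered by at most $2nh$ lines in a given direction of height $h$.
If $h\le R/(4n)$, the Cauchy--Schwarz inequality shows that $Y$ has at least
$$\frac{|Y|^2}{4nh}-\frac{|Y|}2\ge\frac{|Y|^2}{8nh}$$
segments in this direction.

Let $u$ run over the difference vectors of $S$, one for each segment. Their
directions are distinct, and $h(u)\le n/\gcd(u)$. Put
$d_0=4n^{1/3-\epsilon/2}$ and $d_1=n^{1/3}/2$. If $\gcd(u)\ge d_0$, then
$h(u)\le R/(4n)$. Since $k=\sum_{d\mid k}\varphi(d)$, the number of edges
spanned by $Y$ is at least
$$\frac{|Y|^2}{8n^2}\sum_{\gcd(u)\ge d_0}\gcd(u)\ge
\frac{|Y|^2}{8n^2}\sum_{d_0\le d\le d_1}\varphi(d)\,\#\{u:d\mid\gcd(u)\}.$$
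There are $d^2\le s/4$ residue classes modulo $d$ in $\mathbb Z^2$, so the last
cardinality is at least $s^2/(2d^2)-s/2\ge s^2/(4d^2)$. The result now follows
from
$$\sum_{d_0\le d\le d_1}\frac{\varphi(d)}{d^2}
=\frac6{\pi^2}\log\frac{d_1}{d_0}+O(1)\gg_\epsilon\log n.\qedhere$$
\end{proof}

\begin{Prop}\label{count}
Let $q=\lceil n^{2/3}/\kappa\rceil$ and $k\ge s+q$. The number of $k$-point
subsets of $V$ with distinct slopes is at most
$$\sum_{i=0}^qn^{2(s+i)}\binom R{k-s-i}.$$
\end{Prop}

\begin{proof}
Let $A$ be such a set and let $S$ consist of $s$ of its points. Then
$B=A\setminus S$ is independent in $\Gamma_S$. Start with $Y=V$ and
$F=\emptyset$, and repeat the following step while $|Y|>R$. Take a vertex $v$ of
largest degree in the graph induced on $Y$, breaking ties by a fixed order of
$V$. If $v\notin B$, delete $v$ from $Y$. If $v\in B$, add $v$ to $F$ and delete
$v$ and its neighbours from $Y$.

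At all times $F\subseteq B\subseteq F\cup Y$. By Proposition \ref{dense}, each
addition to $F$ multiplies $|Y|$ by at most $1-\kappa n^{-2/3}\log n$. After $q$
additions we would have $|Y|\le n<R$, so $|F|\le q$ at the end. The final set
$Y$ is determined by $S$ and the final set $F$, because the algorithm takes the
same decisions with $F$ in place of $B$. Thus $A$ is determined by $S$, $F$ and
$k-s-|F|$ points of a known set of size at most $R$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{random}}
The idea is as follows. If all admissible sets were small, then $\mu$ would have
small entropy, which forces the mean of $W(I)$ to be small. A random new point
would then meet few threats. By Proposition \ref{cavity} the partition function
would grow faster than the number of small sets allows.

\begin{proof}[Proof of Theorem \ref{main}]
We keep the notation of Section 3. Let $\alpha_j$ be the largest size of an
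admissible subset of $[j]$. For $j\le M$ there are at most
$(M+1)^{\alpha_j}\le n^{\alpha_j}$ admissible subsets of $[j]$. We claim that
there is $\gamma=\gamma(\delta)>0$ such that
\begin{equation}\label{claim}
\E\,\alpha_M>\gamma K/8
\end{equation}
for all large $n$. With $\delta=1/1000$ this proves the theorem for large $n$,
and the other $n$ are covered by decreasing $c$.

Suppose that (\ref{claim}) fails, and fix $j<M$. By Markov's inequality,
$\alpha_j\le\gamma K$ with probability at least $7/8$. Fix $X_1,\ldots,X_j$ for
which this holds. The entropy of $\mu$ equals $\E_\mu W(I)/K+\log\Xi([j])$, and
it is at most the logarithm of the number of admissible sets. As
$\Xi([j])\ge1$, we obtain
\begin{equation}\label{energy}
\E_\mu W(I)\le\gamma K^2\log n.
\end{equation}
Let $\E_0$ denote the average over $X_0$. For every $I\subseteq[j]$, facts (A)
and (B) with $x=0$ give
$$\E_0\,t(I)\le|I|\,W(I)/n^2,\qquad \E_0L(I)\le C|I|\log n,$$
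with $C$ absolute. Now $\mu$ does not depend on $X_0$, admissible sets have
$|I|\le\gamma K$, and $K^3=n^2$. Hence (\ref{energy}) yields
$$\E_0\E_\mu\bigl[4t(I)+2L(I)/K\bigr]\le(4\gamma^2+2C\gamma)\log n.$$
We choose $\gamma$ so that $4\gamma^2+2C\gamma\le\delta/4$. Then at least half
of the positions of $X_0$ satisfy
\begin{equation}\label{cost}
\E_\mu\bigl[4t(I)+2L(I)/K\bigr]\le\tfrac12\delta\log n.
\end{equation}

Now let $X_0,\ldots,X_j$ all be random again. By Proposition \ref{good}, the
probability that both (\ref{cost}) and (i)--(v) hold is at least
$7/16-o(1)\ge1/4$. In that event the ratio in Proposition \ref{cavity} is at
least $1+n^{-\delta/2}/2$, and in every event it is at least $1$. Since
$\Xi([j]\cup\{0\})$ has the same distribution as $\Xi([j+1])$, it follows that
$$\E\log\Xi([j+1])-\E\log\Xi([j])\ge n^{-\delta/2}/16.$$
Sum this over $0\le j<M$ and use $\Xi([M])\le n^{\alpha_M}$. We get
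$$\frac{Mn^{-\delta/2}}{16}\le\E\log\Xi([M])\le(\E\,\alpha_M)\log n
\le\frac{\gamma}{8}\,n^{2/3}\log n.$$
The left side has order $n^{2/3+\delta/2}$, so this is impossible for large $n$.
This proves (\ref{claim}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{random}]
For the lower bound take $\delta=\min(\epsilon,1/1000)$, so that $M\le m$, and
use the first $M$ points of the sample. Changing one point changes $\alpha_M$ by
at most $1$. By the Efron--Stein inequality, the variance of $\alpha_M$ is
therefore at most $M=o(K^2)$. Chebyshev's inequality and (\ref{claim}) show that
$\alpha_M\ge\gamma K/16$ with probability $1-o(1)$.

For the upper bound use the notation of Section 4 and put
$k=\lceil(1+4/\epsilon)(s+q)\rceil\ll_\epsilon n^{2/3}$. A given set of $k$
points lies in the sample with probability at most $(m/n^2)^k$. For
$0\le i\le q$ the number $\ell_i=k-s-i$ satisfies
$\ell_i\ge4(s+q)/\epsilon\ge24n^{2/3}$. We also have $m\le n$ and
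$Rm/n^2\le2n^{2/3-\epsilon/2}$. By Proposition \ref{count}, the expected number
of $k$-point subsets of the sample with distinct slopes is at most
$$\sum_{i=0}^qm^{s+i}\Bigl(\frac{3Rm}{\ell_in^2}\Bigr)^{\ell_i}
\le\sum_{i=0}^qn^{s+q-\epsilon\ell_i/2}\le(q+1)\,n^{-(s+q)}=o(1).$$
So with probability $1-o(1)$ there is no such subset.
\end{proof}

\begin{remark}
By Theorem \ref{random}, an argument that works equally well inside a random
sample of $n^{1-\epsilon}$ grid points can improve Theorem \ref{main} by at most
a constant factor. We do not know whether a structured set can do better, that
is, whether $g(n)/n^{2/3}$ is unbounded.
\end{remark}

\end{document}
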